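\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\der}{\mathrm{d}}

\title{The closed orbit of a Lie contact structure with holonomy $\mathrm{G}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

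\begin{document}

\begin{abstract}
A seven-dimensional Lie contact structure with Cartan holonomy in split $\G$ decomposes into an open and a closed curved orbit, and the closed one carries a $\G$-contact structure. Leistner, Nurowski and Sagerschnig asked whether the closed orbit can be non-empty when the structure is not flat. We show that it can. There are real-analytic examples in which both structures have holonomy exactly $\G$, and there are non-flat examples on $S^1\times S^6$. Every $\G$-contact structure with null curvature occurs as a closed orbit. A generic one does not, because we find a quadratic equation that the torsion must satisfy. We further prove that if the open orbit descends to a $(2,3,5)$-distribution, then the structure is flat near the closed orbit. The examples extend to parabolic contact geometries of other types, including the exceptional ones.
\end{abstract}

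\maketitle

\section{Introduction}

Two parabolic geometries on five-manifolds are associated with the split real form $\G$. A \emph{$(2,3,5)$-distribution} is a plane field whose sections, together with their brackets of length two and three, span every tangent space \cite{cartan}. A \emph{$\G$-contact structure} is a contact distribution with a Legendrian twisted cubic in each of its projectivised fibres. Its basic invariant is its torsion, a weighted binary form $\tau$ of degree seven, which vanishes identically only if the structure is flat \cite{CS,EM}.

The inclusion $\G\subset\mathrm{O}(3,4)$ relates these geometries to classical ones. It turns a $(2,3,5)$-distribution into a conformal structure \cite{nurowski}, and the conformal structures obtained are characterised by having holonomy in $\G$ \cite{HS}. Leistner, Nurowski and Sagerschnig \cite{LNS} used the same inclusion to produce a \emph{Lie contact structure} \cite{SY} on a seven-dimensional twistor bundle over the distribution, again with holonomy in $\G$. They also applied the curved orbit decomposition of \cite{CGH} to an arbitrary Lie contact manifold $\tM$ of signature $(1,2)$ with holonomy reduced to $\G$. The result is a decomposition
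\[
\tM=\tM^o\sqcup\tM'
\]
into an open and a closed curved orbit. The open orbit carries a rank two distribution $\mathcal V$, and it descends locally to a $(2,3,5)$-distribution if the curvature annihilates $\mathcal V$. The closed orbit is empty or five-dimensional, and it carries a $\G$-contact structure. We call $\tM$ a \emph{filling} of the $\G$-contact manifold $\tM'$.

In the flat model both orbits are present, so that the two five-dimensional geometries are linked through the seven-dimensional one. On a twistor bundle, however, $\tM'$ is empty. The paper \cite{LNS} ends with the question whether $\tM'$ can be non-empty for a structure that is not flat. In Section \ref{sec-ex} we answer this as follows.

\begin{theorem}\label{thm-exist}
\begin{enumerate}
\item There are real-analytic Lie contact structures on a seven-dimensional ball with holonomy group equal to $\G$ and non-empty closed curved orbit. The induced $\G$-contact structure can be chosen to have holonomy group $\G$ as well. It can also be chosen to be flat.
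\item The manifold $S^1\times S^6$ carries a real-analytic Lie contact structure with holonomy in $\G$ whose closed curved orbit is $S^1\times S^4$. Both structures have nowhere vanishing curvature.
\end{enumerate}
\end{theorem}

The construction for (1) involves an arbitrary function of three variables. This leads to the problem of deciding which $\G$-contact structures have a filling. We say that a $\G$-contact structure has \emph{null curvature} if its torsion is nowhere zero and its curvature takes values, at each point, in a line spanned by a long root vector. In Section \ref{sec-fill} we prove a global existence theorem for this class.

\begin{theorem}\label{thm-fill}
Every $\G$-contact manifold with null curvature has a filling with the same holonomy group.
\end{theorem}

One might expect much more. Every real-analytic conformal structure in odd dimension is locally the closed curved orbit of an almost Einstein structure \cite{FG}, and every real-analytic $(2,3,5)$-distribution has an ambient metric with holonomy in $\G$ \cite{GW}. In Section \ref{sec-closed} we show that there is no such theorem for $\G$-contact structures.

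\begin{theorem}\label{thm-obs}
If a $\G$-contact structure has a filling, then the sixth transvectant of its torsion with itself vanishes,
\[
(\tau,\tau)_6=0 .
\]
In particular, a $\G$-contact structure with generic torsion at a point has no filling near that point.
\end{theorem}

In the same section we show that the link with $(2,3,5)$-distributions exists only in the flat case.

\begin{theorem}\label{thm-rigid}
Let $\tM$ be a Lie contact manifold with holonomy reduced to $\G$. If the curvature annihilates $\mathcal V$ on $\tM^o$, then $\tM$ is flat in a neighbourhood of $\tM'$.
\end{theorem}

Our examples depend only on the relative position of two long root vectors. They therefore exist for the parabolic contact geometries of other simple Lie algebras.

\begin{theorem}\label{thm-general}
Let $\h\subset\fl$ be split real simple Lie algebras such that the long root vectors of $\h$ are long root vectors of $\fl$. Suppose that $\h$ is not $\mathfrak{sl}(3,\R)$ or $\mathfrak{sp}(2n,\R)$, $n\geq1$.
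\begin{enumerate}
\item There is a real-analytic, regular, normal parabolic contact geometry of type $\fl$ with holonomy algebra $\h$ in which the adjoint variety of $\h$ occurs as a non-empty curved orbit. The geometry induced on this orbit is regular and normal, and has holonomy algebra $\h$.
\item There are such geometries on closed manifolds, with nowhere vanishing curvature on the manifold and on the orbit, if the holonomy is only required to lie in the connected group with Lie algebra $\h$.
\end{enumerate}
\end{theorem}

This applies to any two terms of the chain $\g_2\subset\mathfrak{so}(3,4)\subset\mathfrak{so}(4,4)\subset\mathfrak f_4\subset\mathfrak e_6\subset\mathfrak e_7\subset\mathfrak e_8$ of split forms.

Theorems \ref{thm-fill} and \ref{thm-obs} do not add up to a characterisation. Null curvature is not necessary for a filling (Remark \ref{rem-other}), and we do not know whether $(\tau,\tau)_6=0$ is sufficient.

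The ansatz of Section \ref{sec-ex} imitates the Kerr--Schild and Kundt metrics of general relativity \cite[Chapters 31, 32]{exact}. Its simplest instance is close to the models with constant curvature of Kruglikov and The \cite{KT}. Dividing such a model by a contraction is an idea of Frances \cite{frances}, developed for parabolic geometries by Erickson \cite{erickson}. To obtain large holonomy we let the null direction move along an arbitrary curve of long root vectors.

\section{Algebraic and geometric background}

We use \cite{CS} as a general reference for parabolic geometries.

\subsection{Contact gradings}
Let $\fl$ be a split real simple Lie algebra with Killing form $B$, and let $L$ be a Lie group with Lie algebra $\fl$. The lines spanned by long root vectors form a homogeneous space $\X_\fl\subset\mathbb P(\fl)$, the \emph{adjoint variety}. Complete a generator of $x\in\X_\fl$ to an $\mathfrak{sl}_2$-triple. The eigenspaces of its semisimple element give the contact grading
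\[
\fl=\fl_{-2}\oplus\fl_{-1}\oplus\fl_0\oplus\fl_1\oplus\fl_2,\qquad \fl_2=x,\quad \dim\fl_{-2}=1 .
\]
The filtration $\fl^i_x=\bigoplus_{j\geq i}\fl_j$ depends only on $x$. We have $\fl_x^{-1}=x^\perp$, and $\p_x=\fl^0_x$ is the stabiliser of $x$. Thus $T_x\X_\fl=\fl/\p_x$, and $B$ identifies $T^*_x\X_\fl$ with $\fl^1_x$.

\subsection{Parabolic contact geometries}\label{sec-cartan}
A Cartan geometry $(\mathcal G\to M,\omega)$ modelled on $\X_\fl=L/P$ extends to a principal connection $\nabla$ on $\mathcal G\times_PL$. The associated bundle with fibre $\X_\fl$ has a tautological section $x$, whose covariant derivative
\[
\Theta=\nabla x:\ TM\to T_x\X_\fl
\]
is an isomorphism. Conversely, a principal $L$-connection together with a section with this property is a Cartan geometry. In a local trivialisation the data are a form $\Gamma\in\Omega^1(M,\fl)$ and a map $x:M\to\X_\fl$. Then $\Theta=\der x+\Gamma\cdot x$, and the curvature is $K=\der\Gamma+\frac12[\Gamma,\Gamma]$. The \emph{holonomy} of the geometry is that of $\nabla$.

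Using $\Theta$, we regard $K$ as an element of $\Lambda^2\fl^1_x\otimes\fl$. If $K$ has values in $\fl_x^{-1}$, then the geometry is \emph{regular}. It is \emph{normal} if $\partial^*K=0$, where
\begin{equation}\label{codiff}
\partial^*(Z\wedge Z'\otimes A)=Z\otimes[Z',A]-Z'\otimes[Z,A]-[Z,Z']\otimes A .
\end{equation}

Suppose that the bundle and the connection reduce to a subgroup $H\subset L$. The \emph{curved orbits} are the subsets of $M$ on which $x$ lies in a given $H$-orbit. Each of them inherits a Cartan geometry by restriction of $\nabla$ and $x$, see \cite{CGH}.

\subsection{The inclusion $\g_2\subset\mathfrak{so}(3,4)$}
Write $\tg=\mathfrak{so}(3,4)=\Lambda^2\R^{3,4}$, and let $\g\subset\tg$ be the Lie algebra of the group $\G$ preserving the split octonionic cross product. Regular normal geometries of type $\tg$ are equivalent to Lie contact structures of signature $(1,2)$. Those of type $\g$ are equivalent to $\G$-contact structures.

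The long root vectors of $\tg$ are the bivectors $e\wedge e'$ of totally null planes, so $\X_{\tg}$ is the seven-dimensional Grassmannian of such planes. The group $\G$ has two orbits on it \cite{LNS}. The closed orbit consists of the planes with $e\times e'=0$ and equals $\X_\g$. On the open orbit,
\begin{equation}\label{fibration}
\mathrm{span}(e,e')\longmapsto\R\,(e\times e')
\end{equation}
is a fibration over the quadric of null lines, with two-dimensional fibres.

For a Lie contact manifold $\tM$ with holonomy reduced to $\G$, the closed curved orbit $\tM'$ is the set where $x\in\X_\g$. On its complement $\tM^o$, the distribution $\mathcal V$ is the preimage under $\Theta$ of the vertical bundle of \eqref{fibration}.

\subsection{Torsion and binary forms}\label{sec-forms}
Fix $o\in\X_\g$ and a contact grading of $\g$ belonging to $o$. The same element grades $\tg$. We have $\tg=\g\oplus\m$, where $\m=\g^\perp=\m_{-1}\oplus\m_0\oplus\m_1$ is the seven-dimensional representation of $\g$.

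Let $S=\R^2$ with area form $\langle ab\rangle$ and a basis satisfying $\langle e_1e_2\rangle=1$. Write $S^k$ for its symmetric powers, which we identify with their duals. The semisimple part of $\tg_0$ is $\mathfrak{sl}(S)\oplus\mathfrak{sl}(S)$, and that of $\g_0$ is the diagonal. We have $\tg_{-1}=S\otimes S^2$, with Levi form
\[
\lambda(a\otimes b^2,c\otimes d^2)=\langle ac\rangle\langle bd\rangle^2 .
\]
The long root vectors in $\tg_{-1}$ are the elements $a\otimes b^2$. The subspace $\g_{-1}=S^3$ is spanned by the elements $a^3=a\otimes a^2$. Its $\lambda$-orthogonal complement is
\[
\m_{-1}=\iota(S),\qquad \iota(n)=e_1\otimes e_2n-e_2\otimes e_1n ,
\]
and $\g_0$ acts on it as the full algebra $\mathfrak{gl}(\m_{-1})$. The same description holds in degree $+1$.

By Kostant's theorem, the harmonic curvature of both geometries lies in homogeneity one \cite[Sections 4.2.5, 4.2.8]{CS}. The homogeneity one part of a regular normal curvature is harmonic \cite[Theorem 3.1.12]{CS}. For a Lie contact structure it is therefore a map $\kappa:\Lambda^2\tg_{-1}\to\tg_{-1}$ of the form
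\begin{equation}\label{kappa}
\lambda\big(\kappa(a\otimes b^2,c\otimes d^2),v\otimes w^2\big)
=\langle bd\rangle\,\psi(a,c,v;b,d,w,w)+\langle ac\rangle\,\chi(v;b,b,d,d,w,w),
\end{equation}
with $\psi\in S^3\otimes S^4$ and $\chi\in S\otimes S^6$. For a $\G$-contact structure it is the map $\kappa_\tau:\Lambda^2\g_{-1}\to\g_{-1}$ given by
\begin{equation}\label{tau}
\lambda\big(\kappa_\tau(a^3,b^3),c^3\big)=\langle ab\rangle\,\tau(a,a,b,b,c,c,c),\qquad\tau\in S^7 .
\end{equation}
In both cases the full curvature has values in the filtration component of degree $-1$. The torsion $\tau$ can be read off from any regular connection inducing the $\G$-contact structure, as the $S^7$-component of its curvature in homogeneity one.

Finally, $S^2$ occurs exactly once in $S^7\otimes S^7$. The transvectant $(\tau,\tau)_6$ is the resulting quadratic map $S^7\to S^2$.

\section{From $\G$-contact structures to Lie contact structures}\label{sec-fill}

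In this section we determine when a curvature with values in a long root line is normal. We then prove Theorem \ref{thm-fill}.

\subsection{Pairs of long root vectors}\label{sec-pairs}
For a long root vector $A\in\fl$ put
\[
\Sigma_A=\{x\in\X_\fl:\ A\in\fl_x^{-1},\ A\notin\p_x\}.
\]
Let $x=\R Z_0\in\Sigma_A$. The stabilisers of $x$ and $\R A$ contain a common split Cartan subalgebra. Hence $Z_0$ and $A$ are root vectors for long roots $\theta$ and $\alpha$ with $\alpha(\theta^\vee)=-1$, and
\[
W=[Z_0,A]
\]
is a root vector for the long root $\alpha+\theta$. Denote by $\fl_{i,j}$ the space on which $\theta^\vee$ and $\alpha^\vee$ have eigenvalues $i$ and $j$. Then
\[
\fl_{2,-1}=\R Z_0,\qquad \fl_{-1,2}=\R A,\qquad \fl_{1,1}=\R W .
\]
Each of $\theta^\vee$, $\alpha^\vee$ and $\theta^\vee+\alpha^\vee$ defines a contact grading. So, apart from these three bidegrees and their negatives, only bidegrees with $|i|,|j|,|i+j|\leq1$ occur. In particular,
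\begin{equation}\label{tangent}
T_x\X_\fl=\fl_{-2,1}\oplus\fl_{-1,2}\oplus\fl_{-1,1}\oplus\fl_{-1,0}\oplus\fl_{-1,-1}.
\end{equation}

\begin{definition}
Let $y_A:\Sigma_A\to\mathbb P(\fl/\R A)$ be the map sending $x$ to the line $[x,A]$. We call its fibres \emph{fronts}.
\end{definition}

Geometrically, $y_A$ takes values in the variety of lines on $\X_\fl$ through $\R A$, which is studied in \cite{LM}.

\begin{lemma}\label{lem-front}
Let $x\in\Sigma_A$, and put $\fa=\fl_{1,0}\oplus\fl_{1,1}\subset T^*_x\X_\fl$.
\begin{enumerate}
\item $\Sigma_A$ is a hypersurface, with conormal $W$ at $x$.
\item The map $y_A$ has constant rank $\frac12\dim\fl_{-1}-1$. The conormal space at $x$ of the front through $x$ is $\fa$.
\item For $\Omega\in\Lambda^2\fl^1_x$ we have $\partial^*(\Omega\otimes A)=0$ if and only if $\Omega\in\Lambda^2\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x$ the set $\Sigma_A$ is defined by $B(\cdot,A)=0$. The derivative of this equation in the direction $X$ is $B([X,Z_0],A)=B(X,W)$. This proves (1), and shows that $T_x\Sigma_A$ is the sum of the first four terms in \eqref{tangent}.

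An element $X$ of this sum stabilises $\R A$. Hence $\der y_A(X)$ is the class of $[X,W]$ modulo $A$ and $W$. If the second degree of $X$ is positive, then $[X,W]\in\R A$. On $\fl_{-1,0}$ the map $X\mapsto[X,W]\in\fl_{0,1}$ is injective, because $\theta^\vee+\alpha^\vee$ is negative there. So the kernel of $\der y_A$ is the sum of the first three terms in \eqref{tangent}, and its annihilator is $\fa$. The Levi form pairs $\fl_{-1,0}$ with $\fl_{-1,1}$, so the rank is $\dim\fl_{-1,0}=\frac12\dim\fl_{-1}-1$. This proves (2).

The list of bidegrees gives $[\fa,\fa]=0$ and $[\fa,A]=0$. By \eqref{codiff}, $\Lambda^2\fa\otimes A$ lies in the kernel of $\partial^*$. For the converse, write $\Omega=\sum Z_k\wedge Z_k'$ with linearly independent $Z_k,Z_k'$. The brackets of these elements with $A$ lie in $\p_x$, whereas $A$ does not. So $\partial^*(\Omega\otimes A)=0$ forces all $Z_k,Z_k'$ to commute with $A$. As $\mathrm{ad}_A$ is injective on the negative eigenspaces of $\alpha^\vee$, the centraliser of $A$ in $\fl^1_x$ is $\fa$.
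\end{proof}

The rank in (2) is one for $\g$ and two for $\tg$. In $\X_\g$ the fronts therefore have dimension three, and $\dim\fa=2$.

\subsection{Null curvature}
Let $N$ be a $\G$-contact manifold with null curvature, and write $K=\Omega\otimes A$ locally. Since $K$ has values in $\g^{-1}_x$ and the torsion is non-zero, we have $x\in\Sigma_A$ at every point. Thus $y=y_A(x)$ is defined, and the pair $(\R A,y)$ is a global section of an associated bundle.

\begin{lemma}\label{lem-parallel}
The kernel of $\Omega$ has rank three, and $\nabla_\xi(\R A,y)=0$ for all $\xi\in\ker\Omega$.
\end{lemma}

\begin{proof}
By normality and Lemma \ref{lem-front}, $\Omega$ spans $\Lambda^2\fa$. So $\Theta$ maps $\ker\Omega$ onto the tangent space of the front through $x$. Inserting $\xi\in\ker\Omega$ into the Bianchi identity gives
\[
(i_\xi\der\Omega)\otimes A+\Omega\otimes\nabla_\xi A=0 .
\]
Hence $\nabla_\xi A\in\R A$. The covariant derivative of $(\R A,x)$ in the direction $\xi$ is thus $(0,\Theta(\xi))$. It is annihilated by the differential of the equivariant map $(\R A,x)\mapsto(\R A,y_A(x))$.
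\end{proof}

Note that $K$ is a weight vector of extremal weight. The torsion of a structure with null curvature is therefore a seventh power.

\subsection{The filling}
Let $A\in\g$ be a long root vector. We write $\tilde y_A$ for the map defined by $\tg$, and $y_A$ for its restriction to $\X_\g$. Identify the degree one part of the filtration of $\tg$ defined by $\R A$, taken modulo $A$, with $S\otimes S^2$. By Lemma \ref{lem-front}, $\tilde y_A$ is a submersion into the torus
\[
\{\R(a\otimes b^2)\}=\R\mathbb P^1\times\R\mathbb P^1,
\]
and $y_A$ is a submersion into its diagonal. For a point $y=\R a^3$ of the diagonal put
\[
C_y=\{\R(a\otimes b^2):\ b\neq0\},\qquad \mathcal F(A,y)=\tilde y_A^{-1}(C_y).
\]
Then $\mathcal F(A,y)$ is a five-dimensional submanifold of $\X_{\tg}$. It is a union of fronts, and it depends $\G$-equivariantly on $(\R A,y)$.

The circle $C_y$ meets the diagonal only in $y$, and it does so transversally. Hence a vector tangent to both $\mathcal F(A,y)$ and $\X_\g$ is tangent to the three-dimensional front $y_A^{-1}(y)$. Since $5+5-3=7$, the submanifolds $\mathcal F(A,y)$ and $\X_\g$ are transversal.

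\begin{proof}[Proof of Theorem \ref{thm-fill}]
Consider the bundle over $N$ with fibre $\X_{\tg}$ that is associated with the principal $\G$-bundle of $N$. The section $(\R A,y)$ determines a subbundle $\mathcal F\to N$ with fibres $\mathcal F(A,y)$, and $x$ is a section of $\mathcal F$.

Choose a tubular submanifold $\tM\subset\mathcal F$ around $x(N)$ such that the projection $r:\tM\to N$ is a bundle of open two-dimensional discs, transversal to $\X_\g$ at their centres. This is possible by the transversality just established. Pull back the principal $\G$-bundle and its connection by $r$. The inclusion $\tM\subset\mathcal F$ defines a section $\tilde x$ of the associated bundle with fibre $\X_{\tg}$.

Along $x(N)$, the map $\widetilde\Theta=\nabla\tilde x$ sends $TN$ onto $T_x\X_\g$, and it sends the tangent spaces of the discs onto a complement. After shrinking the discs, $\widetilde\Theta$ is an isomorphism everywhere, and $\tilde x\in\X_\g$ holds only on $x(N)$. We have obtained a Cartan geometry of type $\tg$ with holonomy reduced to $\G$. Its closed curved orbit is $N$ with the given geometry. Its holonomy group is that of $N$, because the connection is pulled back along a disc bundle.

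It remains to check regularity and normality. The curvature is $r^*\Omega\otimes A$, and $\tilde x\in\Sigma_A$, so the geometry is regular. Let $\xi$ lie in the five-dimensional kernel of $r^*\Omega$. By Lemma \ref{lem-parallel}, the horizontal lift of $r_*\xi$ is tangent to $\mathcal F$. As $\xi$ is tangent to $\mathcal F$, so is its vertical part $\widetilde\Theta(\xi)$. Counting dimensions gives
\[
\widetilde\Theta(\ker r^*\Omega)=T_{\tilde x}\mathcal F(A,y).
\]
This space contains the tangent space of the front through $\tilde x$. Hence $r^*\Omega\in\Lambda^2\fa$, and the geometry is normal by Lemma \ref{lem-front}.
\end{proof}

\section{A Kerr--Schild ansatz and examples}\label{sec-ex}

We now construct explicit geometries with curvature of the above kind, and prove Theorems \ref{thm-exist} and \ref{thm-general}. Throughout, $\h\subset\fl$ is as in Theorem \ref{thm-general}, and $H$ is the connected subgroup with Lie algebra $\h$. The case $\h=\g$, $\fl=\tg$ is the one needed for Theorem \ref{thm-exist}.

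Since $\h$ is not symplectic, it has long roots $\theta,\alpha$ with $\alpha(\theta^\vee)=-1$. Fix root vectors $Z_0$ and $A_0$ for them, and put $o=\R Z_0$ and $W=[Z_0,A_0]$. The elements $\theta^\vee$, $\alpha^\vee$ and $\theta^\vee+\alpha^\vee$ define contact gradings of both $\h$ and $\fl$. So Section \ref{sec-pairs} applies to both algebras, with compatible bigradings. Since $\h\neq\mathfrak{sl}(3,\R)$, we have $\h_{-1,0}\neq0$.

\subsection{The ansatz}
Let $A(t)$ be a real-analytic curve of long root vectors in $\h$. Let $U\subset\X_\fl$ be an open set with a real-analytic function $t$ such that
\begin{equation}\label{phase}
x\in\Sigma_{A(t(x))},\qquad B\big(x,A'(t(x))\big)\neq0\qquad\text{for all }x\in U .
\end{equation}
Then $t$ is a submersion, and its level sets are open subsets of the hypersurfaces $\Sigma_{A(t)}$. A \emph{profile} is a real-analytic function $f$ on $U$ that depends only on $t(x)$ and $y_{A(t(x))}(x)$. For $\fl=\tg$ it is locally an arbitrary function of three variables.

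\begin{proposition}\label{prop-KS}
For every profile $f$, the form $\Gamma=f\,A(t)\,\der t$ and the inclusion $U\subset\X_\fl$ define a regular normal geometry of type $\fl$ on $U$, with curvature
\[
K=\der f\wedge\der t\otimes A(t).
\]
Its holonomy lies in $H$, and $N=U\cap\X_\h$ is a curved orbit. The induced geometry on $N$ is regular and normal.
\end{proposition}

\begin{proof}
The functions $t$ and $f$ are constant on the fronts of $A(t)$. So $\der t$ and $\der f$ lie in $\fa$ by Lemma \ref{lem-front}. We have
\[
\Theta(\xi)=\xi+f\,\der t(\xi)\,A(t)\cdot x ,
\]
and $\fa$ annihilates $A(t)\cdot x$ for reasons of bidegree. Hence $\Theta$ is invertible, with $\der t\circ\Theta=\der t$ and $\der f\circ\Theta=\der f$.

The formula for $K$ is immediate, and we have just seen that $K\in\Lambda^2\fa\otimes A(t)$. So the geometry is regular and normal. As $\Gamma$ has values in $\h$, the connection reduces to $H$, and the curved orbits are the intersections of $U$ with the $H$-orbits. On $N$ the data restrict to data of the same kind for $\h$, so the first part of the proof applies to $N$ as well.
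\end{proof}

\subsection{Examples with full holonomy}
We first choose the curve. Let $X_1,\dots,X_k$ be a basis of $\h$ with $X_1\in\h_{-1,-1}$, and consider
\[
\R^k\to\h,\qquad s\mapsto\Ad\big(\exp(s_1X_1)\cdots\exp(s_kX_k)\big)A_0 .
\]
The image contains an open subset of the orbit $\Ad(H)A_0$. By analyticity it spans an ideal, and hence all of $\h$. Choose finitely many points of $\R^k$ whose images span $\h$. Let $s(t)$ be a polynomial curve through them with $s(0)=0$ and $s'(0)=(1,0,\dots,0)$, and let $A(t)$ be its image. By analyticity, the values of $A(t)$ on any open interval span $\h$. Moreover,
\[
B(Z_0,A'(0))=B(Z_0,[X_1,A_0])=-B(X_1,W)\neq0 .
\]
So the equation $B(x,A(t))=0$ defines a function $t$ satisfying \eqref{phase} on a small ball $U$ around $o$. Let $c(t)$ be a real-analytic curve in $N$ through $o$, parametrised by this function.

\begin{lemma}\label{lem-hol}
Suppose that the profile $f$ vanishes along $c$. If $\der f\wedge\der t\neq0$ at $o$, then the holonomy group of $U$ is $H$. If $\der f\wedge\der t\neq0$ on $T_oN$, then the holonomy group of $N$ is $H$ as well.
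\end{lemma}

\begin{proof}
We have $\Gamma(c')=0$, so parallel transport along $c$ is trivial. By the Ambrose--Singer theorem, the holonomy algebra contains the values of the curvature at $c(t)$. These are the multiples of $A(t)$ for all small $t$, and they span $\h$. The holonomy group lies in the connected group $H$, so it equals $H$.
\end{proof}

Since $\h_{-1,0}\neq0$, the restriction of $y_{A_0}$ to $\X_\h$ has non-zero differential at $o$. So there is a profile $f_0$ with $\der f_0\wedge\der t\neq0$ on $T_oN$. After shrinking $U$, the profile $f=f_0-f_0(c(t))$ satisfies both conditions of the lemma. This proves Theorem \ref{thm-general}(1).

For Theorem \ref{thm-exist}(1) it remains to find a filling of the flat structure with full holonomy. As $\dim\tg_{-1,0}=2$ and $\dim\g_{-1,0}=1$, there is a non-zero $X\in\m$ of bidegree $(-1,0)$. Then $[X,W]$ is a non-zero element of $\m$. Choose $v\in\m$ with $B([X,W],v)\neq0$, and a real-analytic curve $v'(t)\perp A(t)$ with $B(W,v'(0))\neq0$. Put
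\begin{equation}\label{profile}
f(x)=\frac{B([x,A(t)],v)}{B([x,A(t)],v'(t))},\qquad t=t(x).
\end{equation}
This is a profile near $o$, with $\der f(X)\neq0$ and $\der t(X)=0$ at $o$. It vanishes on $N$, because there $[x,A(t)]\subset\g$. So $N$ is flat, while $U$ has holonomy group $\G$ by Lemma \ref{lem-hol}.

\subsection{Compact examples}
Let $\fl_-=\fl_{-2}\oplus\fl_{-1}$ be the negative part of the grading by $\theta^\vee$. We identify it with the open cell $U\subset\X_\fl$ by
\[
\xi\mapsto x=\Ad(\exp\xi)\,o .
\]
Then $N=U\cap\X_\h$ corresponds to $\h_-$. With $T=[X_1,A_0]\in\h_{-2,1}$, take
\[
A(t)=\Ad(\exp tX_1)A_0=A_0+tT .
\]
Define a linear function $t$ on $\fl_-$ by $[\xi,A_0]=t(\xi)\,T$. Then $\Ad(\exp\xi)A_0=A(t(\xi))$. So \eqref{phase} holds on all of $U$, and $[x,A(t)]$ is spanned by $\Ad(\exp\xi)W$.

Choose $v\in\h_{0,-1}$ with $[W,v]\neq0$, and $v'\in\h_{-1,-1}$ with $B(W,v')=1$. Both are orthogonal to every $A(t)$, and \eqref{profile} becomes the globally defined profile
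\[
f(\xi)=B([\xi,W],v)=B(\xi,[W,v]).
\]
Thus $t$ and $f$ are linear coordinates, dual to directions in $\h_{-1,-1}$ and $\h_{-1,0}$. In particular, $\der f\wedge\der t$ vanishes nowhere on $U$ and nowhere on $N$.

Now let $\gamma=\exp(3\theta^\vee-\alpha^\vee)\in H$. It acts on the five summands of \eqref{tangent} by
\[
e^{-7},\quad e^{-5},\quad e^{-4},\quad e^{-3},\quad e^{-2},
\]
so it is a linear contraction of $\fl_-$. We have $\gamma^*t=e^{-2}t$ and $\gamma^*f=e^{-3}f$, and also $\Ad(\gamma)A(t)=e^{-5}A(e^{-2}t)$. Therefore
\[
\gamma^*\Gamma=e^{-5}f\,A(e^{-2}t)\,\der t=\Ad(\gamma)\Gamma .
\]
This says that $(x,h)\mapsto(\gamma x,\gamma h)$ preserves the connection on $U\times H$. It also preserves the section. Hence the geometry descends, with its reduction to $H$, to the closed manifold
\[
(\fl_-\setminus\{0\})/\langle\gamma\rangle\cong S^1\times S^{\dim\fl_--1}.
\]
The curved orbit of type $\X_\h$ is $(\h_-\setminus\{0\})/\langle\gamma\rangle$. This completes the proofs of Theorems \ref{thm-exist} and \ref{thm-general}.

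\section{The geometry along the closed curved orbit}\label{sec-closed}

Here we consider an arbitrary Lie contact manifold $\tM$ with holonomy reduced to $\G$, and prove Theorems \ref{thm-obs} and \ref{thm-rigid}.

Let $(\widetilde{\mathcal G},\omega)$ be its regular normal Cartan geometry, with the base point and grading of Section \ref{sec-forms}. Let $\mathcal G'\subset\widetilde{\mathcal G}$ be the Cartan bundle of the closed curved orbit. It consists of the frames in which the parallel tractor three-form equals the three-form defining $\G$. For $X\in\tg$ we write $\mathrm{Fl}^X_s$ for the flow of $\omega^{-1}(X)$, and $X\cdot K$ for the derivative of the curvature function along it. For $X\in\g$ this flow preserves $\mathcal G'$.

Let $u\in\mathcal G'$. In the frame $\mathrm{Fl}^X_s(u)$ the parallel three-form is the standard one transformed by $\exp(-sX)$. The curvature annihilates this form, so
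\begin{equation}\label{values}
K\big(\mathrm{Fl}_s^X(u)\big)\ \text{ has values in }\ \Ad(\exp(-sX))\,\g .
\end{equation}

\subsection{The curvature in low homogeneity}
For a tensor in $S^k\otimes S^l$, let $\flat$ denote the contraction of the two factors with the area form. Its kernel is $S^{k+l}$. From \eqref{kappa} we get
\begin{equation}\label{normalpart}
\lambda\big(\kappa(a\otimes b^2,c\otimes d^2),\iota(m)\big)
=\langle bd\rangle\,\psi^\flat(a,c;b,d,m)+\langle ac\rangle\,\chi^\flat(b,b,d,d,m).
\end{equation}

\begin{lemma}\label{lem-one}
On $\mathcal G'$ both $\psi$ and $\chi$ lie in $S^7$. The restriction of $\kappa$ to $\g_{-1}$ is $\kappa_\tau$, where $\tau=\psi+\chi$ is the torsion of $\tM'$.
\end{lemma}

\begin{proof}
On $\mathcal G'$ the map $\kappa$ has values in $\g_{-1}$, so \eqref{normalpart} vanishes. Putting $a=c$ gives $\psi^\flat=0$, and then $\chi^\flat=0$ follows. For the second claim compare \eqref{kappa} with \eqref{tau}.
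\end{proof}

The homogeneity two part of $K$ consists of two maps,
\[
R:\Lambda^2\tg_{-1}\to\tg_0,\qquad Q:\tg_{-2}\otimes\tg_{-1}\to\tg_{-1}.
\]
On $\mathcal G'$ they have values in $\g$. The next lemma is the main step.

\begin{lemma}\label{lem-two}
On $\mathcal G'$, the maps $R$ and $Q$ lie in the sum of the isotypic components of types $S^4$ and $S^6$ for the semisimple part of $\g_0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{values} at $s=0$ shows that $(X\cdot K)(Y,Y')+[X,K(Y,Y')]\in\g$. Take $X=\iota(n)$ and $Y,Y'\in\tg_{-1}$, and consider the component in $\m_{-1}$. We find that $[R(Y,Y'),\iota(n)]$ is the $\m_{-1}$-component of $(\iota(n)\cdot\kappa)(Y,Y')$. Formula \eqref{normalpart} holds on all of $\widetilde{\mathcal G}$, so we may differentiate it. This gives
\begin{equation}\label{R}
\lambda\big([R(a\otimes b^2,c\otimes d^2),\iota(n)],\iota(m)\big)
=\langle bd\rangle\,\Psi(a,c;b,d,m;n)+\langle ac\rangle\,\Xi(b,b,d,d,m;n),
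\end{equation}
with $\Psi\in S^2\otimes S^3\otimes S$ and $\Xi\in S^5\otimes S$. Since $\g_0=\mathfrak{gl}(\m_{-1})$, this expresses $R$ as an equivariant linear function of $(\Psi,\Xi)$.

Next we use normality. Let $X_k$ be a basis of $\tg_-$ adapted to $\g_{-2}\oplus\g_{-1}\oplus\m_{-1}$, with dual basis $Z^k$ adapted to $\g_2\oplus\g_1\oplus\m_1$. Evaluating $\partial^*K=0$ on $Y\in\tg_{-1}$ gives
\begin{equation}\label{normal}
\sum_k[Z^k,K(Y,X_k)]=0 .
\end{equation}
Since $K$ has values in $\g$, only the two terms with $X_k\in\m_{-1}$ contribute to the $\m_1$-component of \eqref{normal}. Pair this component with $\iota(n)$. The result is that the endomorphism $X\mapsto[R(Y,X),\iota(n)]$ of $\m_{-1}$ has trace zero.

We compute this trace from \eqref{R} for $Y=a\otimes b^2$. Polarised in $d$, the right hand side of \eqref{R} is
\[
\tfrac12\langle bd_1\rangle\Psi(a,c;b,d_2,m;n)+\tfrac12\langle bd_2\rangle\Psi(a,c;b,d_1,m;n)+\langle ac\rangle\,\Xi(b,b,d_1,d_2,m;n).
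\]
Inserting $\iota(d_2)$ as the second argument of $R$ contracts $c$ with $d_1$. Taking the trace contracts $d_2$ with $m$. The first and third terms are symmetric in $d_2,m$ and drop out. The second gives $-\frac12\Psi^\flat(a;b,b;n)$, where $\flat$ contracts the first two factors.

Hence $\Psi^\flat=0$, that is, $\Psi\in S^5\otimes S$. As $S^5\otimes S=S^4\oplus S^6$, the claim for $R$ follows. Finally, the bracket with $\tg_2$ is an isomorphism $\tg_{-1}\to\tg_1$. So the degree one part of \eqref{normal} expresses $Q$ as an equivariant linear function of $R$.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm-obs}]
The Bianchi identity \cite[Proposition 1.5.9]{CS} reads
\[
\sum_{\rm cyc}\Big([K(X,Y),Y']+K([X,Y],Y')-K(K(X,Y),Y')-(X\cdot K)(Y,Y')\Big)=0 .
\]
We evaluate it on $\mathcal G'$ with $X,Y,Y'\in\g_{-1}$ and take the component in $\g_{-1}$. This is an equation in $\Lambda^3\g_{-1}^*\otimes\g_{-1}\cong\mathrm{End}(S^3)$, and we project it to the summand $S^2=\mathfrak{sl}(S)$.

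The first two terms are equivariant linear functions of $R$ and $Q$. By Lemma \ref{lem-two} they have no component in $S^2$. The last term is an equivariant linear function of the derivative of $\tau$ along $\g_{-1}$. This derivative lies in
\[
S^3\otimes S^7=S^4\oplus S^6\oplus S^8\oplus S^{10},
\]
so it does not contribute either. Hence the $S^2$-component of
\[
J(X,Y,Y')=\sum_{\rm cyc}\kappa_\tau\big(\kappa_\tau(X,Y),Y'\big)
\]
vanishes. This component is quadratic and equivariant in $\tau$, so it is a constant multiple of $(\tau,\tau)_6$. One example will show that the constant is not zero.

Let $a_1,a_2$ be the coordinates on $S$, and take $\tau=a_1^7+a_2^7$. Let $\xi_k(a^3)=a_1^{3-k}a_2^k$ for $k=0,\dots,3$, and let $Y_k$ be the dual basis of $S^3$. On $S^3$ we have $\lambda=\xi_0\wedge\xi_3-3\,\xi_1\wedge\xi_2$, and the tensor \eqref{tau} is $\xi_0\wedge\xi_1\otimes\xi_0+\xi_2\wedge\xi_3\otimes\xi_3$. So, up to skew-symmetry, the non-zero values of $\kappa_\tau$ and $J$ on the basis are
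\[
\kappa_\tau(Y_0,Y_1)=-Y_3,\qquad\kappa_\tau(Y_2,Y_3)=Y_0,\qquad
J(Y_0,Y_1,Y_2)=Y_0,\qquad J(Y_1,Y_2,Y_3)=-Y_3 .
\]
Inserting the invariant bivector $Y_0\wedge Y_3-\frac13Y_1\wedge Y_2$ into $J$ gives the endomorphism $\frac13\,\mathrm{diag}(-1,0,0,1)$. Its trace pairing with $\mathrm{diag}(3,1,-1,-3)\in\mathfrak{sl}(S)$ is $-2$. So the constant is non-zero, and $(\tau,\tau)_6=0$ on $\tM'$.
\end{proof}

\begin{remark}
Every binary form of degree seven is the torsion of some $\G$-contact structure at a point, so the obstruction is not vacuous. Indeed, change an adapted frame of the contact distribution by $\exp\rho$, where $\rho$ is an $\mathfrak{sp}(\g_{-1})$-valued function vanishing at the point. Up to sign, the torsion there changes by the $S^7$-component of the alternation of $\der\rho|_{\g_{-1}}$. The choice $\der\rho=\xi_1\otimes(\xi_0\otimes Y_3)$ gives a non-zero element of $S^7$, so this equivariant linear map is onto.
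\end{remark}

\begin{remark}\label{rem-other}
Some structures without null curvature have fillings. Define $\kappa$ by \eqref{kappa} with $\psi=0$ and $\chi=a_1^6a_2\in S^7$. The map $\sum_{\rm cyc}\kappa(\kappa(\cdot,\cdot),\cdot)$ has weight $\pm10$, while the weights of $\Lambda^3\tg_{-1}^*\otimes\tg_{-1}$ lie between $-8$ and $8$. So it vanishes. As $\kappa$ is also a cocycle, $[\cdot,\cdot]-\kappa$ is a Lie bracket on $\tg_-$.

The Maurer--Cartan form $\Gamma$ of the corresponding group and the constant section $o$ define a regular normal geometry with curvature $\kappa$. The $\m_{-1}$-component of $\Gamma$ is closed, say equal to $\der n$. After the gauge transformation $\exp n$ the connection has values in $\g_-$. The closed curved orbit is $\{n=0\}$, and its torsion $a_1^6a_2$ is not a seventh power.
\end{remark}

\subsection{Rigidity of the link with $(2,3,5)$-distributions}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
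Let $X=a\otimes b^2\in\tg_{-1}$ with $\langle ab\rangle\neq0$. Its component in $\m_{-1}$ is a non-zero multiple of $\iota(b)$, so $X$ is not tangent to $\X_\g$. The plane $o$ has a basis $e,e'$ with $Xe=0$ and $Xe'=z$, where $z$ is null and $Xz=0$. Hence
\[
\exp(sX)\,o=\mathrm{span}(e,e'+sz),\qquad e\times(e'+sz)=s\,e\times z .
\]
Here $e\times z\neq0$, since otherwise the curve would lie in $\X_\g$. So for $s\neq0$ the curve lies in a single fibre of \eqref{fibration}.

For $u\in\mathcal G'$, the projection of $\mathrm{Fl}^X_s(u)$ to $\tM$ develops onto this curve. For $s\neq0$ it therefore lies in $\tM^o$ and is tangent to $\mathcal V$. By assumption and continuity,
\begin{equation}\label{annihilate}
K\big(\mathrm{Fl}^X_s(u)\big)(X,\cdot)=0\qquad\text{for all small }s .
\end{equation}
The elements $X$ under consideration span $\tg_{-1}$, which has codimension one in $\tg_-$. Putting $s=0$, we conclude that $K$ vanishes along $\tM'$.

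To extend this to a neighbourhood, let $u(q)$ be a local section of $\mathcal G'\to\tM'$. Let $X_\varphi=a\otimes b^2$, where $(a,b)$ is the basis $(e_1,e_2)$ rotated through the angle $\varphi$. Put
\[
F(q,\varphi,s)=\mathrm{Fl}_s^{X_\varphi}(u(q)),
\]
and let $\widehat K$ be the pullback of the curvature form by $F$. By \eqref{annihilate} we have $i_{\partial_s}\widehat K=0$. The Bianchi identity $\der\widehat K+[F^*\omega,\widehat K]=0$ then gives
\[
\mathcal L_{\partial_s}\widehat K=-[X_\varphi,\widehat K].
\]
This is a linear differential equation in $s$, and $\widehat K=0$ at $s=0$. So $\widehat K$ vanishes identically.

Finally, choose coordinates $(q,n)\in\R^5\times\R^2$ on $\tM$ with $\tM'=\{n=0\}$. The projection of $F$ to $\tM$ has the form
\[
(q,\varphi,s)\mapsto\big(q+O(s),\ s\,(\nu(q,\varphi)+O(s))\big).
\]
The normal component $\nu(q,\cdot)$ of $X_\varphi$ runs once around an ellipse centred at the origin. In polar coordinates for $n$, the map is thus smooth up to $s=0$, has invertible differential there, and is bijective on $\{s=0\}$. Near any given point of $\tM'$, it therefore maps a region $0<s<\varepsilon$ diffeomorphically onto the complement of $\tM'$ in a neighbourhood of that point. The curvature is horizontal and equivariant, so it vanishes on this neighbourhood.
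\end{proof}

\begin{remark}
Suppose that $\tM$ is connected and real-analytic, that $\tM'\neq\emptyset$, and that the curvature annihilates $\mathcal V$ on some open subset of $\tM^o$. Since $\tM'$ has codimension two, $\tM^o$ is connected. So the condition holds on all of $\tM^o$, and $\tM$ is flat. In particular, no open subset of the examples in Theorem \ref{thm-exist}(1) is the twistor structure of a $(2,3,5)$-distribution, although their holonomy group is all of $\G$.

The compact examples of Theorem \ref{thm-exist}(2) have solvable holonomy. We do not know whether a closed manifold with non-empty closed curved orbit can have holonomy group $\G$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CGH} A.~\v Cap, A.~R.~Gover and M.~Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. \textbf{163} (2014), 1035--1070.

\bibitem{CS} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

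\bibitem{cartan} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1910), 109--192.

\bibitem{EM} M.~Eastwood and T.~Moy, \emph{Spinors in five-dimensional contact geometry}, SIGMA \textbf{18} (2022), arXiv:2201.13048.

\bibitem{erickson} J.~W.~Erickson, \emph{Higher rank parabolic geometries with essential automorphisms and nonvanishing curvature}, Transform. Groups.

\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The Ambient Metric}, Ann. of Math. Stud. 178, Princeton Univ. Press, 2012.

\bibitem{frances} C.~Frances, \emph{About pseudo-Riemannian Lichnerowicz conjecture}, Transform. Groups \textbf{20} (2015), 1015--1022.

\bibitem{GW} C.~R.~Graham and T.~Willse, \emph{Parallel tractor extension and ambient metrics of holonomy split $G_2$}, J. Differential Geom. \textbf{92} (2012), arXiv:1109.3504.

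\bibitem{HS} M.~Hammerl and K.~Sagerschnig, \emph{Conformal structures associated to generic rank 2 distributions on 5-manifolds: characterization and Killing-field decomposition}, SIGMA \textbf{5} (2009), 081.

\bibitem{KT} B.~Kruglikov and D.~The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017), 153--215.

\bibitem{LM} J.~M.~Landsberg and L.~Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003), 65--100.

\bibitem{LNS} T.~Leistner, P.~Nurowski and K.~Sagerschnig, \emph{New relations between $\mathrm G_2$-geometries in dimensions $5$ and $7$}, Internat. J. Math. \textbf{28} (2017), arXiv:1601.03979.

\bibitem{nurowski} P.~Nurowski, \emph{Differential equations and conformal structures}, J. Geom. Phys. \textbf{55} (2005), 19--49.

\bibitem{SY} H.~Sato and K.~Yamaguchi, \emph{Lie contact manifolds}, in: Geometry of Manifolds (Matsumoto, 1988), Academic Press, 1989, 191--238.

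\bibitem{exact} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
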